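\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Electric field concentration in composites with arbitrary multi-layer geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal dependence on the conductivities in the Li--Vogelius gradient estimate for piecewise constant isotropic media. The composite may have any finite number of phases with $C^{1,\alpha}$ interfaces of arbitrary shape, which may be nested and may touch along arbitrary sets. The field is governed not by the contrast but by two numbers, the depth $\Lambda_-$ of the deepest valley and the height $\Lambda_+$ of the highest peak in the sequence of conductivities across the interfaces. We prove $|\nabla u|\le C\Lambda_-\max(\Lambda_-,\Lambda_+)^{1/\alpha}\osc u$ in every dimension $n\ge2$. For $n\geq3$ this order is attained for all values of $\Lambda_\pm$. In every dimension, field concentration is absent for all geometries if and only if the conductivities are monotone up to a bounded factor.
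\end{abstract}

\noindent{\footnotesize{\bf Mathematics subject classification (MSC2020): 35J15, 35B45, 78A48}}

\tableofcontents

\section{Introduction}
We consider the conductivity equation
\begin{equation}\label{Eqn}
\nabla\cdot\sigma\nabla u=0
\end{equation}
in a composite in $\RR^n$, $n\ge2$, whose phases are bounded by $C^{1,\alpha}$ surfaces that do not cross, $0<\alpha\le1$. Near any point such a composite is a stack of layers, and $\sigma$ takes constant values $k_0,k_1,\dots,k_m\in(0,\infty)$ on them, in this order. The layers may be arbitrarily thin and may pinch off. An eccentric core-shell inclusion corresponds to the sequence $(k_i,k_e,1)$, and two neighboring inclusions to $(k_1,1,k_2)$. Multi-coated inclusions give longer sequences. We ask for which conductivities the field $\nabla u$ can become large, and how large it can be.

The problem goes back to the study of stress in fiber composites \cite{BASL}. For fixed conductivities the gradient is bounded, however close the interfaces are. This was proved by Bonnetier and Vogelius \cite{BV} for two disks, by Li and Vogelius \cite{LV} for general geometry, and by Li and Nirenberg \cite{LN} for systems; see also \cite{DX}. These theorems do not tell how the bound depends on the conductivities. For two perfect conductors or two insulators with a strictly convex gap the gradient blows up as the gap closes, and the rates are known \cite{BLY,BLY2,DLY}.

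The passage between these two regimes has been described for circular interfaces in the plane. Ammari et al.\ obtained optimal bounds in terms of the conductivities and the distance \cite{AKL,AKLLL}. Lim and Yu \cite{LYu} found the singular term for two separated disks. Kim and Lim \cite{KL} found it for the eccentric core-shell structure, showed that there is no blow-up when $k_i>k_e>1$ or $k_i<k_e<1$, and asked about arbitrary shapes. Higher derivatives were treated in \cite{DL,JK,DY}. Dong and Yang \cite{DY} also proved boundedness between a strictly convex insulator and a strictly convex perfect conductor in all dimensions. Two inclusions with finite parameters have recently been studied for imperfect bonding \cite{DYZ} and in elasticity \cite{LZ}. We refer to \cite{Kang,DYs} for surveys. To our knowledge, no optimal bound in terms of the conductivities has been available in the general setting of Li and Vogelius.

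We obtain such a bound, with no convexity assumption and for any number of phases. Define
\begin{equation}\label{def:Lambda}
\Lambda_-=\max_{a\le b\le c}\frac{\min(k_a,k_c)}{k_b},\qquad
\Lambda_+=\max_{a\le b\le c}\frac{k_b}{\max(k_a,k_c)},\qquad
\Lambda=\max(\Lambda_-,\Lambda_+).
\end{equation}
Note that $\Lambda=1$ exactly when the sequence is monotone, whatever its contrast. Let $\mathcal A(k)$ be the largest interior field over all geometries with a given $C^{1,\alpha}$ bound and all solutions of oscillation at most one. We show that for $n\ge3$
\begin{equation}\label{intro:main}
c\big(\Lambda_-^{1+1/\alpha}+\Lambda_+^{1/\alpha}\big)\le\mathcal A(k)\le C\big(\Lambda_-^{1+1/\alpha}+\Lambda_-\Lambda_+^{1/\alpha}\big),
\end{equation}
where $c,C$ do not depend on the conductivities; see Theorems \ref{main} and \ref{optimal}. The upper bound also holds for $n=2$. It has the following consequences.
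\begin{itemize}
\item In every dimension, the gradient is bounded uniformly over a family of conductivities and over all geometries if and only if the sequences are monotone up to a bounded factor.
\item For $n\ge3$ the two sides of \eqref{intro:main} agree for every two-phase composite. At contrast $K$ the largest field is of order $1$, $K^{1/\alpha}$ or $K^{1+1/\alpha}$, according to the order of the layers.
\item The product $\Lambda_-\Lambda_+^{1/\alpha}$ is attained with four interfaces. Thus a peak and a valley can multiply their effects, which cannot happen with two interfaces.
\end{itemize}

The proof works at the length scale $\Lambda^{-1/\alpha}$, where the curvature of the interfaces is a small perturbation even if some layers pinch off. We smooth the solution along the layers by the heat semigroup and follow it along a curve orthogonal to them. This turns \eqref{Eqn} into a parabolic equation in one space variable, whose maximum principle does not see the size of the conductivities.

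Several ideas come from earlier work. The tangential derivative and the normal flux are the regular quantities in laminates \cite{CKV,Dong}. The near-parallelism of close interfaces is used in \cite{LV}. Schauder estimates were derived from the maximum principle in \cite{Brandt}. Quasi-monotonicity conditions on coefficients are known from contrast-independent energy estimates for finite elements \cite{DSW}.

Section \ref{sec:coord} describes the geometry and the associated coordinates. Section \ref{sec:est} contains the estimates in these coordinates. In section \ref{sec:bounds} we prove the main theorem and its optimality. Section \ref{sec:free} treats core-shell and other inclusions in free space, and we end with some remaining questions.

\section{The layer coordinate system}\label{sec:coord}

\subsection{Geometry of the multi-layer structure}
We write $x=(y,x_n)$ with $y\in\RR^{n-1}$. The symbol $D$ denotes the gradient in $y$, $B_R$ is the ball $\{|y|<R\}$ in $\RR^{n-1}$, and $Q_R=B_R\times(-R,R)$. The interfaces are the graphs of functions on $B_1$ with
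\begin{equation}\label{interfaces}
h_1\le h_2\le\dots\le h_m,\qquad \|Dh_j\|_{L^\infty}+[Dh_j]_{\alpha}\le M,
\end{equation}
where $[\,\cdot\,]_\alpha$ is the H\"older seminorm. We put $h_0=-\infty$, $h_{m+1}=+\infty$ and
$$\sigma=k_j\quad\mbox{in }L_j=\{h_j(y)<x_n<h_{j+1}(y)\},\qquad 0\le j\le m.$$
The thickness of $L_j$ is $\delta_j=h_{j+1}-h_j$ for $1\le j\le m-1$. For the two outer layers we set $\delta_0=\delta_m\equiv1$. Throughout,
$$\theta=\frac1{1+\alpha}\geq\frac12,\qquad \gamma=\frac\alpha2\le\alpha\theta=1-\theta.$$

Each layer has its own depth and height,
$$\lambda_j^-=\frac{\min\{\max_{i\le j}k_i,\ \max_{i\ge j}k_i\}}{k_j},\qquad
\lambda_j^+=\frac{k_j}{\max\{\min_{i\le j}k_i,\ \min_{i\ge j}k_i\}}.$$
Then $\lambda_j^\pm\ge1$ and $\Lambda_\pm=\max_j\lambda_j^\pm$. These numbers do not increase when we pass to a consecutive part of the sequence.

\begin{lemma}\label{lem:product}
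We have $\lambda_j^-\lambda_j^+\le\Lambda$ for every $j$.
\end{lemma}
\begin{proof}
Let the two maxima in the definition of $\lambda_j^-$ be attained at $a\le j\le c$, and the two minima in that of $\lambda_j^+$ at $a'\le j\le c'$. Then
$$\lambda_j^-\lambda_j^+=\frac{\min(k_a,k_c)}{\max(k_{a'},k_{c'})}.$$
If $a\le a'$, the triple $a\le a'\le c$ bounds this by $\Lambda_-$. If $c'\le c$, the triple $a\le c'\le c$ does. Otherwise the triple $a'\le a\le c'$ bounds it by $\Lambda_+$.
\end{proof}

We call a configuration in $Q_5$ \emph{$\eta$-flat} if on $B_5$
\begin{equation}\label{flat}
|h_j|\le1,\quad |Dh_j|\le\eta^\theta,\quad [Dh_j]_\alpha\le\eta,\quad
\delta_j>0,\quad |D\delta_j|\le\eta^\theta\delta_j^{1-\theta}.
\end{equation}

\begin{lemma}\label{lem:flat}
Assume \eqref{interfaces} with $h_1<\dots<h_m$. Let $x_0\in Q_{1/2}$ and $0<\eta_0<1$. There is a length $\ell\ge c\Lambda^{-1/\alpha}$, with $c=c(n,m,\alpha,M,\eta_0)>0$, for which the following holds. In the variable $(x-x_0)/\ell$, suitably rotated, the cylinder $Q_5$ corresponds to a subset of $Q_{3/4}$. It either meets no interface or carries an $(\eta_0/\Lambda)$-flat configuration formed by consecutive layers.
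\end{lemma}
\begin{proof}
Suppose that $\delta\ge0$ in the ball of radius $R$ about $y$ and $[D\delta]_\alpha\le\eta$. Then $0\le\delta(y)-t|D\delta(y)|+\eta t^{1+\alpha}$ for $0<t\le R$. Optimizing in $t$ gives
\begin{equation}\label{glaeser}
|D\delta(y)|\le C\big(\eta^\theta\delta(y)^{1-\theta}+\delta(y)/R\big).
\end{equation}

Let $r=c_0\Lambda^{-1/\alpha}$ with $c_0$ small. Among the $m+1$ radii $\varrho=100^{-i}r$, $0\le i\le m$, there is one such that no interface has distance from $x_0$ in $[\varrho/100,\varrho)$. We discard the interfaces at distance at least $\varrho$. Those that remain are consecutive. By \eqref{glaeser}, their normals within distance $\varrho$ of $x_0$ differ by at most $C\varrho^{1-\theta}$.

Rotate so that one of these normals is vertical. By the implicit function theorem, the remaining interfaces are ordered graphs over a ball of radius $r_1$, with $C^{1,\alpha}$ norms at most $M'$. Here $r_1$ and $M'$ depend only on $n,\alpha,M$. Now rescale by $\ell=\varrho/20$. On $B_5$ we get
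$$[Dh_j]_\alpha\le M'\ell^\alpha,\qquad |Dh_j|\le C(\ell^{\alpha})^\theta,\qquad |h_j|\le1.$$
Estimate \eqref{glaeser} with $R=r_1/(2\ell)$ gives $|D\delta_j|\le C(\ell^\alpha)^\theta\delta_j^{1-\theta}$. Hence \eqref{flat} holds with $\eta=C\ell^\alpha$, which is at most $\eta_0/\Lambda$ if $c_0$ is small.
\end{proof}

\subsection{The coordinates associated with a flat configuration}\label{sec:system}
In this subsection and in section \ref{sec:est}, the configuration is $\eta$-flat and $u$ solves \eqref{Eqn} in $Q_5$ with $|u|\le1$. We put
$$\ep=(\eta\Lambda)^\theta$$
and assume that $\ep$ is small in terms of $n,m,\alpha$. In particular $\eta^{2\theta}\le\eta\le\eta\Lambda\le\ep$. The constants in $\lesssim$ and $\approx$ depend only on $n,m,\alpha$.

We introduce the coordinate $z\in[-1,m+2]$ by $x_n=h(y,z)$, where
$$h(y,z)=\begin{cases}h_1(y)+z-1,&z\le1,\\ h_j(y)+(z-j)\delta_j(y),&j\le z\le j+1,\quad 1\le j\le m-1,\\ h_m(y)+z-m,&z\ge m.\end{cases}$$
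Thus $\p_zh=\delta_j$ in $L_j$. We drop the index $j$ when the layer is understood. Set
$$s=Dh,\qquad q=\frac1{1+|s|^2},\qquad b=qs,\qquad B=I-s\otimes b,$$
$$U(y,z)=u(y,h(y,z)),\qquad P(y,z)=(\p_nu-s\cdot Du)(y,h(y,z)).$$
Since $DU=Du+s\,\p_nu$, we have $\p_nu=qP+b\cdot DU$ and $Du=B\,DU-bP$. In particular
\begin{equation}\label{grad}
|\nabla u|\lesssim|DU|+|P|.
\end{equation}
Equation \eqref{Eqn} says that $U$ and $kP$ are continuous across the interfaces, and that in each layer
\begin{equation}\label{system}
U_z=\delta\,(qP+b\cdot DU),\qquad P_z=\dv\big(\delta\,(bP-B\,DU)\big).
\end{equation}
Here $\dv$ acts in $y$, and the second equation holds in the sense of distributions.

By \eqref{flat}, uniformly in $z$ and for every $y_0\in B_4$,
\begin{equation}\label{coeff}
\|b\|_{C^\gamma(B_4)}\lesssim\eta^\theta,\qquad
\|b-b(y_0,z)\|_{C^\gamma(B_4)}+\|q-1\|_{C^\gamma(B_4)}+\|B-I\|_{C^\gamma(B_4)}\lesssim\eta.
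\end{equation}

The natural size of $P$ in $L_j$ will be
$$\omega_j=\big(\delta_j(0)+1/\lambda_j^-\big)^{-1}.$$
We have $|D\delta_j|\le(\eta\lambda_j^-)^\theta(\delta_j+1/\lambda_j^-)$ and $\delta_j\le2$. Hence on $B_4$
\begin{equation}\label{omega}
1\lesssim\omega_j\le\lambda_j^-,\qquad \omega_j^{-1}\approx\delta_j+1/\lambda_j^-,\qquad |D\delta_j|+\eta\lesssim\ep/\omega_j.
\end{equation}

Finally, let $y,y_0\in B_4$, $\delta_*=\delta(y_0)$, $0<\rho\le1$ and $1\le\lambda\le\Lambda$. Taylor's formula gives
$$|\delta(y)-\delta_*|\le\eta^\theta\delta_*^{1-\theta}|y-y_0|+2\eta|y-y_0|^{1+\alpha}.$$
Since $\eta^\theta\delta_*^{1-\theta}\rho=(\eta\lambda\rho^\alpha)^\theta\delta_*^{1-\theta}(\rho/\lambda)^\theta$ and $\eta\rho^{1+\alpha}=(\eta\lambda\rho^\alpha)(\rho/\lambda)$, we obtain
\begin{equation}\label{variation}
|\delta(y)-\delta_*|\lesssim(\eta\lambda)^\theta\rho^\gamma\Big(\delta_*+\frac\rho\lambda\Big)\Big(1+\frac{|y-y_0|}\rho\Big)^2.
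\end{equation}
The thickness of a pinching layer does not vary slowly relative to itself. Inequality \eqref{variation} says that it does so relative to $\delta_*+\rho/\lambda$, and this will be enough.

\section{Estimates in layer coordinates}\label{sec:est}
For $1\le R\le3$ we define
\begin{align*}
S(R)&=1+\sup_z\big(\|DU(\cdot,z)\|_{L^\infty(B_R)}+\omega^{-1}\|P(\cdot,z)\|_{L^\infty(B_R)}\big),\\
N(R)&=\sup_z\big([DU(\cdot,z)]_{\gamma,B_R}+\omega^{-1}[P(\cdot,z)]_{\gamma,B_R}\big).
\end{align*}
The interfaces are disjoint, so $u$ is $C^{1,\gamma}$ up to each of them from both sides; see for example \cite{Dong}. Hence $S$ and $N$ are finite. We use nothing else from that theory.

\subsection{A maximum principle in one variable}
\begin{lemma}\label{lem:1d}
Divide $\RR$ into consecutive intervals $I_0,\dots,I_m$ of lengths $l_j\in(0,\infty]$, and let $k(\tau)=k_j$ on $I_j$. Let $w,f,g$ be functions on $[\rho^2,4\rho^2]\times\RR$ that are $C^1$ in $t$ and compactly supported in $\tau$, with $w$ Lipschitz. Suppose that
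$$kw_t+\big(k(w_\tau-f)\big)_\tau=kg,$$
and that on $I_j$
$$|f|+\rho^2|f_t|\le E\Big(\frac1\rho+\frac1{l_j}\Big),\qquad
|g|+\rho^2|g_t|\le\frac E{\rho^2}\Big(1+\frac\rho{\lambda_j^+l_j}\Big).$$
Then $\sup|w(\rho^2,\cdot)|\le\sup|w(4\rho^2,\cdot)|+C(m)E$.
\end{lemma}
\begin{proof}
Every interval of length $\rho$ contains a subinterval of length $\rho/(m+1)$ on which $k$ is constant. On that subinterval we can support a smooth $\phi$ with $\int\phi=1$ and $\rho|\phi|+\rho^2|\phi'|\lesssim1$. We call $\phi$ a bump in the given interval. All bounds below also hold for $\rho^2\p_t$ of the quantities concerned.

We first remove the large part of $g$. Let $j$ satisfy $\lambda_j^+l_j<\rho$. By the definition of $\lambda_j^+$, we have $k\ge k_j/\lambda_j^+$ on $I_j$ and on one entire side of it. Take a bump $\phi_j$ in the adjacent interval of length $\rho$ on that side, and set
$$\mu_j=\int_{I_j}kg\,d\tau,\qquad \Psi_j=\int_{-\infty}^\tau\big(kg\,\mathbf 1_{I_j}-\mu_j\phi_j\big)\,d\tau'.$$
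Both $|\mu_j|$ and $|\Psi_j|$ are $\lesssim k_jE/(\lambda_j^+\rho)$. Moreover $k\ge k_j/\lambda_j^+$ on the support of $\Psi_j$. Hence $|\Psi_j/k|\lesssim E/\rho$ and $|\mu_j\phi_j/k|\lesssim E/\rho^2$. The equation remains valid if we replace $f$ by $f+\Psi_j/k$ and $g\mathbf 1_{I_j}$ by $\mu_j\phi_j/k$. After doing so for all such $j$, we have $|g|\lesssim E/\rho^2$ everywhere, and $\int_J|f|\lesssim E$ for every interval $J$ of length $\rho$.

Next we remove $f$. Partition $\RR$ into intervals $J_i$ of length $\rho$ with bumps $\phi^i$, and set
$$\nu_i=\int_{J_i}f\,d\tau,\qquad \Phi=\int_{-\infty}^\tau\Big(f-\sum_i\nu_i\phi^i\Big)\,d\tau'.$$
Then $|\Phi|\lesssim E$. Since $k$ is constant on the support of each bump, $v=w-\Phi$ satisfies
$$kv_t+(kv_\tau)_\tau=k\Big(g-\Phi_t+\sum_i\nu_i(\phi^i)'\Big).$$
The bracket is $O(E/\rho^2)$. The claim follows from the maximum principle for this backward parabolic equation.
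\end{proof}

\subsection{The tangential derivative}
\begin{lemma}\label{lem:tan}
Let $1\le R<R'\le3$ and $L=(R'-R)^{-2}$. Then
$$\sup_z\,[DU(\cdot,z)]_{\gamma,B_R}\lesssim\mathcal E:=\ep N(R')+LS(R').$$
\end{lemma}
\begin{proof}
Write $N=N(R')$ and $S=S(R')$. For $z\notin[0,m+1]$ the claim follows from interior estimates for harmonic functions. Let $\chi=\chi_1(y)\chi_2(z)$ be a standard cutoff function, equal to $1$ on $B_R\times[0,m+1]$ and supported in $B_{R'}\times(-1,m+2)$. Put $\bar U=\chi U$ and $\bar P=\chi P$. Then, for every $z$,
\begin{equation}\label{cutnorm}
\|D\bar U\|_{C^\gamma}+\omega^{-1}\|\bar P\|_{C^\gamma}\lesssim N+LS,\qquad \|UD\chi\|_{C^\gamma}\lesssim LS.
\end{equation}

\emph{Step 1: freezing along a curve.} Fix a point $(y_*,z_*)$ with $|y_*|\le7/2$. Let $y(z)$ be a solution of
$$y'(z)=-(\delta b)(y(z),z),\qquad y(z_*)=y_*,$$
which exists by Peano's theorem. Since $|b|\le\eta^\theta$, it stays in $B_4$. Write $\delta_*(z)$ and $b_*(z)$ for the values of $\delta$ and $b$ on this curve. Within a layer $|\delta_*'|\le\delta_*$. So $\delta_*\approx l_j:=\int_j^{j+1}\delta_*\,dz$ in $L_j$ for $1\le j\le m-1$.

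From \eqref{system} we get, in each layer,
\begin{equation}\label{frozen}
\bar U_z-\delta_*b_*\cdot D\bar U=\delta_*\bar P+F,\qquad
\bar P_z-\delta_*b_*\cdot D\bar P=-\delta_*\Delta\bar U+\dv G+G_0,
\end{equation}
where $\Delta$ acts in $y$ and
\begin{align*}
F&=(\delta-\delta_*)\big(q\bar P+b\cdot D\bar U-Ub\cdot D\chi\big)
+\delta_*\big((q-1)\bar P+(b-b_*)\cdot D\bar U-Ub\cdot D\chi\big)+\chi_zU,\\
G&=(\delta-\delta_*)\big(b\bar P-BD\bar U+UBD\chi\big)
+\delta_*\big((b-b_*)\bar P-(B-I)D\bar U+UBD\chi\big),\\
G_0&=\chi_zP-\delta\,D\chi\cdot(bP-B\,DU).
\end{align*}

\emph{Step 2: the size of the errors.} Fix $0<\rho\le1/2$ and $z$, and write $y_0=y(z)$. For a function $\Phi$ on $\RR^{n-1}$, let $|\Phi|_\rho$ be the infimum of the constants $A$ for which there is an affine function $l$ with
$$|\Phi(y)-l(y)|\le A\,(1+|y-y_0|/\rho)^2\qquad\mbox{for all }y.$$
With $d_*=\delta_*+\rho/\lambda^+$, we claim that
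\begin{equation}\label{errors}
|F|_\rho\lesssim\rho^\gamma(\rho+\delta_*)\,\mathcal E,\qquad |G|_\rho+\rho|G_0|_\rho\lesssim\rho^\gamma d_*\,\mathcal E.
\end{equation}

Let $Y\in C^\gamma$ be supported in $B_3$. We use three bounds:
\begin{align}
|\delta_*Y|_\rho&\lesssim\delta_*\rho^\gamma\|Y\|_{C^\gamma},\label{P0}\\
|(\delta-\delta_*)Y|_\rho&\lesssim\rho^{1+\gamma}(\ep/\omega)\|Y\|_{C^\gamma},\label{P1}\\
|(\delta-\delta_*)Y|_\rho&\lesssim(\eta\lambda^+)^\theta\rho^\gamma d_*\|Y\|_{L^\infty}.\label{P2}
\end{align}
For \eqref{P0}, subtract a constant. For \eqref{P1}, subtract $Y(y_0)D\delta(y_0)\cdot(y-y_0)$ and use Taylor's formula and \eqref{omega}. Inequality \eqref{P2} is \eqref{variation}.

By \eqref{coeff}, \eqref{cutnorm} and $\eta\omega\lesssim\ep$, the brackets multiplying $\delta_*$ in $F$ and $G$ have $C^\gamma$ norm $\lesssim\mathcal E$. We apply \eqref{P0} to them. The terms with $\chi_z$ occur only in the outer layers, where $\delta_*=1$ and $\omega\approx1$, so they obey \eqref{errors}.

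The first bracket in $F$ has $C^\gamma$ norm $\lesssim\omega(N+LS)$, and we apply \eqref{P1}. The first bracket in $G$ is bounded by a multiple of $(1+\eta^\theta\lambda^-)(N+LS)$, and we apply \eqref{P2}. This suffices because, by Lemma \ref{lem:product},
$$(\eta\lambda^+)^\theta(1+\eta^\theta\lambda^-)\le\ep+\eta\lambda^+\lambda^-\le2\ep.$$

It remains to treat the second term of $G_0$. By \eqref{variation}, $\delta\lesssim d_*(1+|y-y_0|/\rho)^2$. Also $\delta\omega\lesssim1\le\lambda^+d_*/\rho$. Therefore
$$\delta\omega\lesssim d_*\min\Big(\frac{\lambda^+}\rho,\lambda^-\Big)\Big(1+\frac{|y-y_0|}\rho\Big)^2
\le d_*\Big(\frac\Lambda\rho\Big)^{1/2}\Big(1+\frac{|y-y_0|}\rho\Big)^2,$$
again by Lemma \ref{lem:product}. Since $\eta^\theta\Lambda^{1/2}\le1$, the contribution of this term to $\rho|G_0|_\rho$ is $\lesssim(\rho+\rho^{1/2})d_*LS$. As $\gamma\le1/2$, this proves \eqref{errors}.

\emph{Step 3: reduction to one variable.} Let $\p^2$ be any second partial derivative in $y$. For a function $\Phi(y,z)$ set
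$$\langle\Phi\rangle(t,z)=\big(\p^2e^{t\Delta}\Phi(\cdot,z)\big)(y(z)).$$
Use the variable $\tau$ with $d\tau=\delta_*\,dz$, and extend all functions by zero beyond the range of $z$. Define
$$w=\langle\bar U\rangle,\qquad f=\langle F\rangle/\delta_*,\qquad g=\langle\dv G+G_0\rangle/\delta_*.$$
The left-hand sides in \eqref{frozen} are derivatives along the curve, and $\langle\Delta\bar U\rangle=w_t$. Hence
$$w_\tau=\langle\bar P\rangle+f,\qquad \langle\bar P\rangle_\tau=-w_t+g$$
in each layer. Since $w$ and $k\langle\bar P\rangle$ are continuous, $w$ solves the equation of Lemma \ref{lem:1d}.

Derivatives of the heat kernel of order $i\ge2$ annihilate affine functions. So $|D^ie^{t\Delta}\Phi(y_0)|\le C_i\rho^{-i}|\Phi|_\rho$ for $\rho^2\le t\le4\rho^2$. By \eqref{errors}, the hypotheses of Lemma \ref{lem:1d} hold with $E=C\rho^{\gamma-1}\mathcal E$.

Let $W(t)$ be the supremum of $|\p^2e^{t\Delta}\bar U|$ over $y$, $z$ and all choices of $\p^2$. At points with $|y_*|>7/2$ this quantity is $\lesssim1$, because $\bar U$ is bounded and supported in $B_3$. We conclude that
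$$W(\rho^2)\le W(4\rho^2)+C\rho^{\gamma-1}\mathcal E\qquad(0<\rho\le1/2).$$
Also $W(\rho^2)\lesssim1$ for $1/2\le\rho\le1$. Summing the geometric series gives $W(\rho^2)\lesssim\rho^{\gamma-1}\mathcal E$ for all $\rho\le1$. By the heat semigroup characterization of H\"older spaces, $\|\bar U(\cdot,z)\|_{C^{1,\gamma}}\lesssim\mathcal E$.
\end{proof}

\subsection{The normal derivative}
We estimate local means of $P$. Let $1\le R<R'\le3$, $y_0\in B_R$ and $0<\rho\le\min(1,R'-R)$. For $\psi\in C_c^\infty(B_1)$ put $\psi_\rho(y)=\rho^{1-n}\psi((y-y_0)/\rho)$. We treat two cases together.
\begin{itemize}
\item[(i)] The function $\psi$ is arbitrary. We set $e=0$ and $X=\rho^{-1}+\sup_z\|DU\|_{L^\infty(B_{R'})}$.
\item[(ii)] The moments of $\psi$ of order $0$ and $1$ vanish. We set $e=\gamma$ and $X=\sup_z\|DU\|_{C^\gamma(B_{R'})}$.
\end{itemize}
In both cases $Z=\sup_z\omega^{-1}\|P\|_{C^e(B_{R'})}$.

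\begin{lemma}\label{lem:normal}
For $z$ in the layer $L_j$,
$$\Big|\int\psi_\rho P(\cdot,z)\,dy\Big|\le C\omega_j\rho^e(X+\ep Z),$$
where $C$ depends only on $n,m,\alpha,\psi$.
\end{lemma}
\begin{proof}
Set $\Pi(z)=\int\psi_\rho P\,dy$ and $\Theta(z)=\int\psi_\rho U\,dy$. Then $|\Theta|\lesssim\rho^{1+e}X$. In the layer $L_i$ write
$$\delta_*=\delta_i(y_0),\qquad d=\delta_*+\rho,\qquad W_i=\rho^e(X+\eta^\theta\omega_iZ).$$
On the support of $\psi_\rho$, \eqref{variation} with $\lambda=1$ and \eqref{omega} give
$$|\delta-\delta_*|\lesssim\min\big(\eta^\theta\rho^\gamma d,\ \ep\rho/\omega_i\big).$$
By \eqref{system},
$$\Pi'=\int D\psi_\rho\cdot\delta(B\,DU-bP)\,dy,\qquad
\Theta'-\delta_*\Pi=\int\psi_\rho\big((\delta q-\delta_*)P+\delta b\cdot DU\big)\,dy.$$
In case (ii) we may subtract constants from the factors multiplying $D\psi_\rho$ and $\psi_\rho$. Using \eqref{coeff}, we obtain in both cases
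\begin{equation}\label{means}
|\Pi'|\lesssim\frac d\rho W_i,\qquad
|\Theta'-\delta_*\Pi|\lesssim\min\big(dW_i,\ \rho^e(X+\ep Z)\big).
\end{equation}

Any $z$ in the layer lies in a $z$-interval of length $\rho/d$ contained in the layer. On that interval $\Pi$ varies by $O(W_i)$. Integrating the second inequality of \eqref{means} over it, we get
$$\delta_*|\Pi(z)|\lesssim\delta_*W_i+d\rho^eX+\min\big(dW_i,\ \rho^e(X+\ep Z)\big).$$
Since $d\le3$ and $\delta_*\omega_i\lesssim1$, there are two consequences:
\begin{equation}\label{twobounds}
\delta_i(y_0)|\Pi|\lesssim\rho^e(X+\ep Z)\quad\mbox{in every }L_i,\qquad
|\Pi|\lesssim W_i\quad\mbox{if }\delta_i(y_0)\ge\rho.
\end{equation}

Now let $\kappa=k_j\lambda_j^-$. On one side of $L_j$, including $L_j$ itself, all the conductivities are at most $\kappa$. For a layer $L_i$ on that side we then also have $k_i\omega_i\le k_i\lambda_i^-\le\kappa$. Hence $k_iW_i\le\kappa\rho^e(X+\ep Z)$.

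Starting from $L_j$, move to that side until the first layer with $\delta_i(y_0)\ge\rho$. Such a layer exists, since the outer layers qualify. In it, $k_i|\Pi|\lesssim k_iW_i$ by \eqref{twobounds}. The function $k\Pi$ is continuous, and by \eqref{means} it changes by $O(k_lW_l)$ across each thinner layer $L_l$ on the way. Therefore
$$|\Pi|\lesssim\lambda_j^-\rho^e(X+\ep Z)\qquad\mbox{in }L_j.$$
Together with the first bound in \eqref{twobounds}, this gives $(\delta_j(y_0)+1/\lambda_j^-)|\Pi|\lesssim\rho^e(X+\ep Z)$. The claim follows from \eqref{omega}.
\end{proof}

\subsection{Boundedness of the field}
We use the following standard iteration lemma \cite[Chapter V, Lemma 3.1]{Gia}. If $\varphi\ge0$ is bounded on $[R,R']$ and $\varphi(s)\le\frac12\varphi(t)+A(t-s)^{-\beta}$ for all $s<t$, then $\varphi(R)\le C_\beta A(R'-R)^{-\beta}$.

\begin{lemma}\label{lem:bounded}
There is $\eta_0=\eta_0(n,m,\alpha)>0$ such that $\eta\Lambda\le\eta_0$ implies $S(1)\lesssim1$.
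\end{lemma}
\begin{proof}
Let $\phi\in C_c^\infty(B_1)$ be even with integral one, and let $\phi_\rho=\rho^{1-n}\phi(\cdot/\rho)$. With $\rho_0=(R'-R)/2$ and $\rho_i=2^{-i}\rho_0$, we have on $B_R$
$$P=\phi_{\rho_0}*P+\sum_{i\ge0}(\phi_{\rho_{i+1}}-\phi_{\rho_i})*P.$$
Each summand, and $\rho_i$ times its gradient, is a local mean of type (ii) at the scale $\rho_i$. Lemma \ref{lem:normal} therefore gives
$$\omega^{-1}[P]_{\gamma,B_R}\lesssim\sup_z[DU]_{\gamma,B_{R'}}+\ep N(R')+LS(R').$$
We combine this with Lemma \ref{lem:tan}, using an intermediate radius, and get $N(R)\le C\ep N(R')+CLS(R')$. For small $\ep$ the iteration lemma yields
\begin{equation}\label{NS}
N(R)\lesssim(R'-R)^{-2}S(R').
\end{equation}

Next let $R_i=R+i(R'-R)/4$ for $i=1,2$, and let $\rho\le(R'-R)/4$. Comparing $DU$ with $\phi_\rho*DU$ and using $|U|\le1$, we get
$$\|DU\|_{L^\infty(B_{R_1})}\lesssim\rho^\gamma N(R_2)+\rho^{-1}.$$
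Comparing $P$ with $\phi_\rho*P$ and using case (i) of Lemma \ref{lem:normal}, we get
$$\omega^{-1}\|P\|_{L^\infty(B_R)}\lesssim\rho^\gamma N(R_2)+\rho^{-1}+\sup_z\|DU\|_{L^\infty(B_{R_1})}+\ep S(R').$$
By \eqref{NS}, it follows that
$$S(R)\le C\big(\rho^\gamma(R'-R)^{-2}+\ep\big)S(R')+C/\rho.$$
Take $\rho=c(R'-R)^{2/\gamma}$. If $c$ and $\ep$ are small, then $S(R)\le\frac12S(R')+C(R'-R)^{-2/\gamma}$. A second use of the iteration lemma completes the proof.
\end{proof}

\section{Field concentration for arbitrary geometry}\label{sec:bounds}

\subsection{The upper bound}
\begin{theorem}\label{main}
Let $n\ge2$ and $0<\alpha\le1$. Let the interfaces satisfy \eqref{interfaces}, and let $k_0,\dots,k_m$ be arbitrary positive numbers. There is a constant $C=C(n,m,\alpha,M)$ such that every bounded weak solution $u\in H^1(Q_1)$ of \eqref{Eqn} has the following properties.
\begin{itemize}
\item[\rm(a)] In $L_j\cap Q_{1/2}$ we have $|\nabla u|\le C\lambda_j^-\Lambda^{1/\alpha}\osc_{Q_1}u$. In particular,
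$$\|\nabla u\|_{L^\infty(Q_{1/2})}\le C\Lambda_-\Lambda^{1/\alpha}\osc_{Q_1}u.$$
\item[\rm(b)] Let $n=2$, and let $v$ be the stream function, $\nabla v=\sigma(-\p_2u,\p_1u)$. Then in $Q_{1/2}$
$$|\nabla u|\le C\Lambda^{1/\alpha}\big(\osc_{Q_1}u+\sigma^{-1}\osc_{Q_1}v\big).$$
\end{itemize}
\end{theorem}
\begin{proof}
Assume first that $h_1<\dots<h_m$. Take $\eta_0$ from Lemma \ref{lem:bounded}, valid for any number of interfaces up to $m$, and apply Lemma \ref{lem:flat} at a point $x_0\in Q_{1/2}$. If $Q_5$ meets no interface, we use the interior estimate for harmonic functions. Otherwise Lemma \ref{lem:bounded}, \eqref{omega} and \eqref{grad} give
$$|\nabla u(x_0)|\le C\lambda_j^-\ell^{-1}\osc_{Q_{3/4}}u.$$
Since $\ell\ge c\Lambda^{-1/\alpha}$, this is (a).

For (b), note that $v$ solves \eqref{Eqn} with conductivities $1/k_j$. This exchanges $\Lambda_-$ and $\Lambda_+$ and preserves $\Lambda$, so Lemma \ref{lem:bounded} applies to $v$ in the same coordinates. The derivative of $v(y,h(y,z))$ in $y$ equals $-\sigma P$. Thus $DU$ is controlled by $\osc u$ and $\sigma P$ by $\osc v$, and (b) follows from \eqref{grad}.

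In general, replace $h_j$ by $h_j+j/\nu$ and solve \eqref{Eqn} in $Q_{7/8}$ with boundary values $u$. As $\nu\to\infty$, the coefficients converge almost everywhere. The solutions and their normalized stream functions then converge in $H^1$, and locally uniformly by De Giorgi's theorem. The estimates pass to the limit.
\end{proof}

\subsection{Optimal bounds}
Fix $n,m,\alpha$ and $M>0$. Let $\mathcal A(k)$ be the supremum of $\|\nabla u\|_{L^\infty(Q_{1/2})}$ over all interfaces satisfying \eqref{interfaces} and all solutions with $\osc_{Q_1}u\le1$.

\begin{theorem}\label{optimal}
There is $c=c(n,\alpha,M)>0$ for which the following hold.
\begin{itemize}
\item[\rm(a)] For $n\ge2$ and every sequence $k$, we have $\mathcal A(k)\ge c(\Lambda_-+\Lambda_+^{1/\alpha})$.
\item[\rm(b)] For $n\ge3$ and every sequence $k$, we have $\mathcal A(k)\ge c\Lambda_-^{1+1/\alpha}$.
\item[\rm(c)] For $n\ge2$ and $K_-,K_+\ge1$, the sequence $k=(1,K_+,1,1/K_-,1)$ has $\Lambda_\pm=K_\pm$ and $\mathcal A(k)\ge c\Lambda_-\Lambda_+^{1/\alpha}$.
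\end{itemize}
\end{theorem}
\begin{proof}
Given indices $a<b<c$, we may keep only these three layers, by letting the other interfaces coincide or lie outside $Q_1$. We take $L_b=\{|x_n|<h(y)\}$.

If $h$ is a small constant, the solution $u(x_n)$ with flux $\min(k_a,k_c)$ shows that $\mathcal A(k)\ge c\Lambda_-$. For $\Lambda_-=1$ we use a single phase. It thus suffices to treat large values of the ratio $K$ that appears in each case below. We put
$$h=c_0|y|^{1+\alpha}\ \mbox{ or }\ h=c_0|y_1|^{1+\alpha},\qquad \beta=\alpha/2,\qquad r=(A/K)^{1/\alpha},$$
and choose first $c_0$ small and then $A$ large. A continuous, piecewise smooth $w$ is a subsolution if it is subharmonic in each layer and the flux $\sigma\p_\nu w$ does not decrease when an interface is crossed in the direction $\nu$.

\emph{Proof of \textup{(a)}.} Normalize so that $k_a,k_c\le1$ and $k_b=K=\Lambda_+$. We work in the variables $t=y_1$ and $x_n$, with $h=c_0|t|^{1+\alpha}$. Let $u$ solve \eqref{Eqn} in the square $(-1,1)^2$ with boundary values $\max(-1,\min(2t,1))$. Then $u$ is odd in $t$, and $u\ge0$ for $t>0$.

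Let $2\mu=\beta(1+3\alpha/4)$ and $\zeta=(|x_n|-h)/t$. On the part of the square where $t>r$ and $\zeta<1$, define
$$w=\begin{cases}\frac12-(r/t)^\beta\big(1-\mu x_n^2/t^2\big),&|x_n|\le h,\\[1mm] w(t,h(t))-2\zeta+\zeta^2,&|x_n|>h.\end{cases}$$
In the two regions we have, respectively,
$$t^2\Delta w=(r/t)^\beta\Big(\frac{\alpha\beta}4+O(c_0^2)\Big)>0,\qquad
t^2\Delta w\ge2-4\zeta+6\zeta^2-\frac34+O(c_0)>0.$$
On $x_n=h$, the derivative $\p_nw-h'\p_tw$ is at least $-C/t$ from outside $L_b$. From inside it equals
$$(r/t)^\beta\,\frac h{t^2}\Big(-\frac{\alpha\beta}4+O(c_0^2)\Big).$$
The interface $x_n=-h$ is symmetric. Since $K(r/t)^\beta h/t^2\ge c_0A/t$ for $t\ge r$, the function $w$ is a subsolution when $A$ is large.

We have $w\le0$ where $t=r$ or $\zeta=1$, and $w\le\frac12\le u$ on the rest of the boundary. Hence $u\ge w$. For a fixed large $B$ this gives
\begin{equation}\label{peak}
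u(Br,h(Br))\ge1/4.
\end{equation}
As $u=0$ on $t=0$, the gradient is at least $c/r=c'\Lambda_+^{1/\alpha}$ somewhere near the origin.

\emph{Proof of \textup{(b)}.} Normalize so that $k_b=1$ and $k_a,k_c\ge K=\Lambda_-$. Let $h=c_0|y|^{1+\alpha}$ and $\zeta=(x_n+h)/(2h)$. Let $u$ have boundary values $\max(0,\min(\zeta,1))$ on $\p Q_1$, so that $0\le u\le1$.

Since $0<\beta<n-2$, the function $\Psi=|x|^{-\beta}(1-c_1x_n/|x|)$ is superharmonic for a small fixed $c_1\in(0,1/2)$. We take $c_0\ll c_1$ and define
$$w=\begin{cases}1-2r^\beta\Psi,&x_n\ge h,\ \ |x|>r,\\[1mm] w(y,h(y))-1+\frac12(\zeta+\zeta^2),&|x_n|<h,\ \ |(y,h(y))|>r.\end{cases}$$
This function is subharmonic above $L_b$. In $L_b$ we have $\Delta w\ge1/(4h^2)-C|y|^{-2}>0$.

On $x_n=h$, the derivative $\p_nw-Dh\cdot Dw$ is at least $c_1r^\beta|y|^{-\beta-1}$ from above and at most $C/h$ from below. Since $Kr^\beta|y|^{-\beta-1}h\ge c_0A/2$ there, $w$ is a subsolution when $A$ is large.

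On the inner boundary and on $x_n=-h$ we have $w\le0$. On $\p Q_1$ we have $w\le u$. Hence $u\ge w$, and $u(y,h(y))\ge3/4$ at $|y|=Br$ for a fixed large $B$. The same argument for $1-u$ gives $u(y,-h(y))\le1/4$. Therefore $|\p_nu|\ge1/(4h)\ge cK^{1+1/\alpha}$ at some point of $L_b$.

\emph{Proof of \textup{(c)}.} The values of $\Lambda_\pm$ follow from \eqref{def:Lambda}. Let $u$ be the solution constructed in (a) for $(1,K_+,1)$. Above the middle layer it is harmonic, bounded by $1$ and odd in $t$. So $|u(t,x_n)|\le C|t|/x_n$ for $4|t|\le x_n\le1/2$, and $u(Br,B'r)\le1/8$ for a fixed large $B'$.

By \eqref{peak}, there is a point $x_*$ above the layer, with $t=Br$, at which $|\p_nu|\ge c/r$. Let $\Gamma$ be the vertical translate of the graph of $h$ through $x_*$. Its slope at $x_*$ tends to zero as $K_+\to\infty$, while $|\nabla u|\le C/r$ by Theorem \ref{main}. Hence the derivative of $u$ normal to $\Gamma$ has size at least $c/(2r)$ at $x_*$.

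Now insert, just below $\Gamma$, a layer of conductivity $1/K_-$ and vertical thickness $\varepsilon$, and keep the boundary values. As $\varepsilon\to0$, the new solutions converge to $u$ in $H^1$. By the theorem of Li and Vogelius \cite{LV}, their gradients are locally H\"older continuous on the closure of each layer, uniformly in $\varepsilon$. So the flux through $\Gamma$ at $x_*$ converges to that of $u$. In the thin layer the normal derivative is $K_-$ times this flux. This gives $\mathcal A(k)\ge cK_-/r$.
\end{proof}

For $n\ge3$, parts (b) and (c) show that the bound $\Lambda_-\Lambda^{1/\alpha}$ is attained for every prescribed pair $(\Lambda_-,\Lambda_+)$. For $n=2$ it is attained whenever $\Lambda_+\ge\Lambda_-$.

\begin{cor}\label{cor:criterion}
Let $n\ge2$. The quantity $\mathcal A(k)$ is bounded on a family of sequences of length $m+1$ if and only if there is a constant $C$ such that every sequence in the family is within a factor $C$ of a monotone sequence.
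\end{cor}
\begin{proof}
By Theorems \ref{main} and \ref{optimal}(a), $\mathcal A$ is bounded if and only if $\Lambda$ is. A sequence within a factor $C$ of a monotone one has $\Lambda\le C^2$.

Conversely, suppose that $k_0\le k_m$, the other case being symmetric. Then $k_i\le\Lambda k_m$ for all $i$. For $i\le j$ it follows that $k_j\ge\min(k_i,k_m)/\Lambda\ge k_i/\Lambda^2$. So $k_j$ is within a factor $\Lambda^2$ of the increasing sequence $\max_{i\le j}k_i$.
\end{proof}

\section{Inclusions in free space}\label{sec:free}
Let $\sigma=1$ for $|x|>R$. Assume that there are $r_0,m,M$ such that, about every point, after a rotation and a scaling by $r_0$, the conductivity has the form \eqref{interfaces} with at most $m$ interfaces. This holds for any finite family of bounded $C^{1,\alpha}$ inclusions of which any two are nested or disjoint; compare \cite{LV}. The boundaries may touch, and $r_0,m,M$ depend only on the number of inclusions and on their $C^{1,\alpha}$ character. We now let $\Lambda_\pm$ be the largest values of \eqref{def:Lambda} over these local sequences.

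\begin{cor}\label{cor:free}
Let $H$ be harmonic in $\RR^n$ with $|H|\le1$ for $|x|\le4R$. Let $u$ solve \eqref{Eqn} in $\RR^n$ with $u-H=O(|x|^{1-n})$ at infinity. Then
$$\|\nabla(u-H)\|_{L^\infty(\RR^n)}\le C\Lambda_-\Lambda^{1/\alpha}.$$
If $n=2$ and $\sigma\ge1$, the bound improves to $C\Lambda^{1/\alpha}$. The constant $C$ depends only on $n,\alpha,R,r_0,m,M$.
\end{cor}
\begin{proof}
We may assume that $r_0\le R/2$. Let $\chi$ be a cutoff function equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$. The function $w=u-(1-\chi)H$ satisfies
$$\nabla\cdot\sigma\nabla w=\Delta(\chi H).$$
The right-hand side is bounded, has mean zero, and is supported in the annulus $R\le|x|\le2R$, where $\sigma=1$. Testing with $w$ and using Poincar\'e's inequality on the annulus, we get $\int\sigma|\nabla w|^2\le C$. Hence $|\nabla u|\le C$ on the sphere $|x|=3R$.

By the maximum principle, $u$ has oscillation at most $C$ inside this sphere. For $n=2$, so does its stream function. Theorem \ref{main} now gives both bounds for $|x|\le2R$. Outside, we apply the maximum principle to $\nabla(u-H)$.
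\end{proof}

Consider a core of conductivity $k_i$ in a shell of conductivity $k_e$, with $C^{1,1}$ boundaries of arbitrary shape, at an arbitrary distance, in any dimension. Corollary \ref{cor:free} gives
$$\|\nabla(u-H)\|_{L^\infty(\RR^n)}\le C\begin{cases}
1,&k_e\mbox{ between }k_i\mbox{ and }1,\\[1mm]
k_e/\max(k_i,1),&k_e>\max(k_i,1),\\[1mm]
\big(\min(k_i,1)/k_e\big)^2,&k_e<\min(k_i,1).
\end{cases}$$
The first line extends the boundedness result of \cite{KL} from circles to all shapes and dimensions. By Corollary \ref{cor:free} it also holds for any number of monotonically graded coatings.

In the plane, if $1\le\sigma\le K$ and $\alpha=1$, the corollary gives the bound $CK$. Two nearly touching disks of conductivity $K$ attain this order \cite{AKL}. Thus no arrangement of conducting inclusions with bounded $r_0^{-1},m,M$, convex or not, concentrates the field at a higher order than two disks.

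\section{Conclusion}
We have determined when, and to what order in the conductivities, the electric field can concentrate in a composite of arbitrary $C^{1,\alpha}$ geometry. It stays bounded for all geometries exactly when the conductivities are monotone across the layers up to a bounded factor. Otherwise the relevant length is $\Lambda^{-1/\alpha}$, and the field is at most of order $\Lambda_-\Lambda^{1/\alpha}$. For $n\ge3$ this bound cannot be improved in terms of $\Lambda_-$ and $\Lambda_+$.

Some questions are not settled here. When $1\ll\Lambda_-\ll\Lambda_+$, the exact order of $\mathcal A(k)$ for an individual sequence is only located between the two sides of \eqref{intro:main}. In the plane we do not claim that the bound is sharp when $\Lambda_+\ll\Lambda_-$. For the Lam\'e system with arbitrary geometry, Lemma \ref{lem:1d} needs a substitute that accounts for the bending of thin stiff layers.

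\end{document}
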